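\documentclass[11pt,oneside]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[sort]{natbib}
\usepackage[a4paper,top=1in,bottom=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}[1]{\mathbf{1}(#1)}

\title{Which tail properties scoring rules can assess}
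\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Proper scoring rules are widely held to be unable to distinguish tail
indices. We show that this conclusion hinges on the assumption that all
expected scores are finite, and we determine what can be assessed without it.
We give an explicit, real-valued, strictly proper scoring rule under which the
expected score of any forecast exceeds that of the true distribution by at
least the error in its extreme value index. Analogous rules exist for the upper
endpoint, the coefficient of tail dependence, and every tail-ordering
functional whose range is an interval. For regularly varying tails we prove
that nothing finer is possible: a tail property that is compatible with power
transformations can be separated by a proper scoring rule only if it is a
function of the extreme value index. Tail constants and spectral measures
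cannot be separated even when the index is known. Finally, although the index
is not elicitable, we construct a fixed weighted squared error whose average
realized scores eventually prefer the true index to any competing point
forecast, almost surely, for every distribution with a regularly varying
density.
\end{abstract}

{\small
\noindent
\textit{Keywords}: Elicitability, extreme value index, max-functional, proper
scoring rule, regular variation, Simons' inequality, tail dependence.
\smallskip\\
\noindent \textit{2020 MSC}: Primary 62C05, 62G32; Secondary 60G70, 91B06
}

\section{Introduction}

Forecasts of river levels, insurance claims or financial losses are often
needed mainly for what they say about very large outcomes. Extreme value theory
condenses this information into a few characteristics, above all the extreme
value index. Competing forecasts, in turn, are usually ranked by their average
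scores, using proper scoring rules for predictive distributions
\citep{GR2007} and consistent scoring functions for point forecasts
\citep{G2011}. It is natural to ask whether such a ranking can be made to
respond to an error in the tail.

The answers given so far are negative. Weighted scoring rules emphasize large
outcomes \citep{Diks2011,GRanjan2011,HK2017}, but \citet{Taillardat2023} show
that a forecast with the wrong tail can have a nearly optimal weighted
continuous ranked probability score (CRPS). \citet{BS2019} observe that the
usual tail indices are \emph{max-functionals}. They prove that these are not
elicitable, and that under every integrable proper scoring rule a forecast with
a wrong index can come arbitrarily close to the optimal expected score.
\citet{Allen2025} extend the negative result to families of scoring rules and
propose tail calibration as an alternative. \citet{BO2026} score normalized
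upper order statistics instead of the observations, which requires a threshold
that grows with the sample size. Both papers start from the premise that no
proper scoring rule can discriminate between tail indices.

This premise goes beyond what has been proved, and it is false.
\citet{BS2019} assume that all expected scores are finite, a restriction which
they regard as minor. The standard definition of a proper scoring rule allows a
wrong forecast to have an infinite expected score, as happens for the
logarithmic score. For a distribution $F$ on $[0,\infty)$ with extreme value
index $\gamma(F)>0$ and moments $m_p(F)$, consider
\begin{align}\label{eq:score}
S(F,y) = \gamma(F) + \int_0^\infty
\frac{m_p(F)^2+y^p}{(1+m_p(F))^2}\, e^{-p^2} \dd p ,
\end{align}
where the fraction is read as $1$ if $m_p(F)=\infty$. We show that this
real-valued scoring rule is strictly proper and that, if $Y$ has distribution
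$G$,
\begin{align*}
\E S(F,Y)-\E S(G,Y) \ \geq\ |\gamma(F)-\gamma(G)| .
\end{align*}
The construction is elementary, and it applies to all the concrete
max-functionals studied by \citet{BS2019}.

The question of which tail properties can be assessed is thereby open again.
Our main result, Theorem~\ref{th:main}, answers it for regularly varying tails.
Among all tail properties that are compatible with power transformations, a
proper scoring rule can separate the extreme value index, certain functions of
it, and nothing else. Without compatibility, the same holds up to countably
many exceptional values of the index, in a sense made precise there. These
impossibility results need no integrability or continuity of the score. Their
proofs are necessarily different from the earlier mixture argument, which would
also exclude the index itself.

For point forecasts, admitting infinite expected scores does not help. What
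helps is to work directly with the average realized scores, which are the
quantities compared in practice. We construct a single scoring function whose
average scores eventually prefer the true index to any other value and whose
empirical minimizer is strongly consistent.

Section~\ref{sec:pre} fixes the terminology. Section~\ref{sec:positive}
constructs the separating scoring rules, and Section~\ref{sec:examples} lists
functionals to which the construction applies. The converse results are proved
in Section~\ref{sec:limits}. Point forecasts are treated in
Section~\ref{sec:point}, and Section~\ref{sec:discuss} discusses the scope of
the results.

\section{Prerequisites: Proper scoring rules and separation}\label{sec:pre}

Let $\sO\subseteq\real^d$ be a Borel set and $\cF$ a convex class of Borel
probability measures on $\sO$. We write $\bar h(F):=\int h \dd F$, with
$0\cdot\infty=0$. For a distribution on the real line, $\overline F$ is its
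survival function and $x^F$ its upper endpoint. The measure with density $k$
with respect to $G$ is denoted by $kG$, and $K\lesssim G$ means that $K\leq CG$
as measures for some finite constant $C$.

\paragraph{Scoring rules}
We use the regular scoring rules of \citet{GR2007}, oriented so that smaller
scores are better.

\begin{definition}[Scoring rule]\label{def:score}
A \textit{scoring rule} is a map $S:\cF\times\sO\to[-\infty,\infty]$, Borel in
its second argument, such that $\bar S(F,G):=\int S(F,y)\dd G(y)$ exists in
$(-\infty,\infty]$ and the \textit{entropy} $H(G):=\bar S(G,G)$ is finite for
all $F,G\in\cF$. It is \textit{proper} if its \textit{divergence}
\begin{align*}
D(F,G):=\bar S(F,G)-H(G)
\end{align*}
is non-negative, and \textit{strictly proper} if, in addition, $D(F,G)=0$
implies $F=G$. It is \textit{integrable} if $D$ is finite.
\end{definition}

We will often use that $S(W,\cdot)$ is $K$-integrable whenever $K\lesssim W$.

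\paragraph{Separation}
A functional is a map $T$ from $\cF$ to an arbitrary set. The next definition
asks that a given error in $T$ cannot be made arbitrarily cheap.

\begin{definition}[Separation]
A proper scoring rule \textit{separates} $T$ if
\begin{align*}
\inf\{D(F,G) \mid F\in\cF,\ T(F)=t\}>0
\qquad\text{for all } G\in\cF \text{ and } t\neq T(G).
\end{align*}
\end{definition}

Separation passes to subclasses of $\cF$. Hence a negative result for one class
holds for all larger classes.

A real-valued $T$ is a \textit{max-functional} if
$T((1-\lambda)G+\lambda K)=\max(T(G),T(K))$ for all $G,K\in\cF$ and
$\lambda\in(0,1)$. By \citet[Theorem~5.4]{BS2019}, no integrable proper scoring
rule separates a non-constant max-functional. The reason is the case $W=G$ of
the following inequality. That case is contained in their Lemma~5.3 and goes
back to \citet{Nau1985}.

\begin{lemma}\label{lem:mix}
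Let $S$ be proper, $G,K,W\in\cF$ and $\lambda\in(0,1)$. Then
\begin{align*}
D((1-\lambda)G+\lambda K,\,G)\leq D(W,G)+\frac{\lambda}{1-\lambda}\,D(W,K).
\end{align*}
\end{lemma}

\begin{proof}
Put $F:=(1-\lambda)G+\lambda K$. Since $G,K\lesssim F$, both $\bar S(F,G)$ and
$\bar S(F,K)$ are finite, and
\begin{align*}
(1-\lambda)\bar S(F,G)=H(F)-\lambda\bar S(F,K)
\leq \bar S(W,F)-\lambda H(K)=(1-\lambda)\bar S(W,G)+\lambda D(W,K).
\end{align*}
Divide by $1-\lambda$ and subtract $H(G)$.
\end{proof}

Thus a rule that separates a max-functional $T$ must satisfy $D(G,K)=\infty$
whenever $T(G)<T(K)$. Understating the heaviness of the tail has to be
infinitely expensive in expectation.

\section{Scoring rules that separate tail indices}\label{sec:positive}

Once understatement is infinitely expensive, one may charge the forecaster the
reported value of $T$ as a fee without destroying propriety, and the fee
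penalizes overstatement. This mechanism is familiar for the upper endpoint: the
logarithmic score of the uniform distribution on $[0,x]$ is $\log x$ plus an
infinite penalty for $y>x$. On finite observation domains, infinite scores and
the resulting jumps of the entropy are studied by \citet{Waggoner2021}. For
tails, the infinite penalty can be supplied by a diverging moment, so that
every realized score stays finite.

\begin{definition}
A functional $T:\cF\to\real$ is \textit{detected by moments} if there are
countably many Borel functions $h_1,h_2,\ldots:\sO\to[0,\infty]$ such that,
whenever $T(F)<T(G)$, some $j$ satisfies $\bar h_j(F)<\infty=\bar h_j(G)$.
\end{definition}

For $m,z\in[0,\infty]$ put
\begin{align*}
s(m,z):=\frac{m^2+z}{(1+m)^2}\quad\text{if } m<\infty,
\qquad s(\infty,z):=1 .
\end{align*}
For finite $m$ this is the score for a mean that \citet{Savage1971} associates
with the concave function $m/(1+m)$. It is affine in $z$, so that
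$\int s(m,h(y))\dd G(y)=s(m,\bar h(G))$. Moreover $0\leq s(m,z)\leq 1+z$ and
$s(m,m)\leq1$, and a direct calculation gives
\begin{align}\label{eq:s}
s(m,m')-s(m',m')=
\begin{cases}
\dfrac{(m-m')^2}{(1+m)^2(1+m')} & \text{if } m,m'<\infty,\\[2ex]
1/(1+m') & \text{if } m'<\infty=m,\\
\infty & \text{if } m<\infty=m',\\
0 & \text{if } m=m'=\infty .
\end{cases}
\end{align}

\begin{theorem}\label{th:positive}
If $T:\cF\to\real$ is detected by moments, then there is a strictly proper
scoring rule on $\cF$ with
\begin{align*}
D(F,G)\geq|T(F)-T(G)|\qquad\text{for all } F,G\in\cF .
\end{align*}
In particular, this rule separates $T$. It can be chosen real-valued if every
$h_j$ is bounded on bounded sets.
\end{theorem}

\begin{proof}
Identify $F$ with its distribution function, let $\varphi$ be the standard
normal density on $\real^d$, and put
$S_0(F,y):=\int(F(z)-\one{y\leq z})^2\varphi(z)\dd z$. This weighted CRPS takes
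values in $[0,1]$ and has divergence $D_0(F,G)=\int(F-G)^2\varphi \dd z$, so it
is strictly proper. For constants $c_j\in(0,2^{-j}]$ define
\begin{align*}
S(F,y):=T(F)+S_0(F,y)+\sum_j c_j\, s\big(\bar h_j(F),h_j(y)\big).
\end{align*}
Then $S(F,\cdot)\geq T(F)$ and $H(G)\leq T(G)+2$, so $S$ is a scoring rule. Its
divergence is
\begin{align*}
D(F,G)=T(F)-T(G)+D_0(F,G)
+\sum_j c_j\big[s(\bar h_j(F),\bar h_j(G))-s(\bar h_j(G),\bar h_j(G))\big].
\end{align*}
By \eqref{eq:s} all terms of the series are non-negative, and one of them is
infinite if $T(F)<T(G)$. In all cases
$D(F,G)\geq|T(F)-T(G)|+D_0(F,G)$. If the $h_j$ are bounded on bounded sets,
the choice $c_j:=2^{-j}/(1+\sup_{|y|\leq j}h_j(y))$ makes the series defining
$S(F,y)$ converge for every $y$.
\end{proof}

Adding any positive multiple of this rule to another proper scoring rule yields
a rule that still separates $T$. Likewise, finitely many functionals that are
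detected by moments can be separated simultaneously.

\paragraph{An explicit rule for the extreme value index}
Let $\cF_*$ consist of the distributions on $[0,\infty)$ for which
$m_p(F):=\int y^p\dd F(y)$ is finite for some $p>0$, and put
\begin{align*}
\gamma(F):=\inf\{r>0 \mid m_{1/r}(F)<\infty\}.
\end{align*}
If $\overline F$ is regularly varying with index $-\alpha<0$, then
$\gamma(F)=1/\alpha$ is the extreme value index of $F$.

\begin{theorem}\label{th:explicit}
Formula \eqref{eq:score} defines a strictly proper scoring rule
$S:\cF_*\times[0,\infty)\to[0,\infty)$. It satisfies $H(G)\leq\gamma(G)+1$ and
$D(F,G)\geq|\gamma(F)-\gamma(G)|$ for all $F,G\in\cF_*$.
\end{theorem}

\begin{proof}
The fraction in \eqref{eq:score} equals $s(m_p(F),y^p)\leq1+y^p$, so $S$ is
finite. Tonelli's theorem gives the bound on $H$ and
\begin{align*}
D(F,G)=\gamma(F)-\gamma(G)+\int_0^\infty
\big[s(m_p(F),m_p(G))-s(m_p(G),m_p(G))\big]e^{-p^2}\dd p .
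\end{align*}
The integrand is non-negative. If $\gamma(F)<\gamma(G)$, it is infinite for
$1/\gamma(G)<p<1/\gamma(F)$. This proves the inequality. If $D(F,G)=0$, then
the integral vanishes, so $m_p(F)=m_p(G)<\infty$ for all $p$ in an interval
$(0,p_0)$. By uniqueness of the Mellin transform, $F$ and $G$ agree on
$(0,\infty)$, and hence $F=G$.
\end{proof}

Since \eqref{eq:score} is an ordinary scoring rule, it applies to forecasts
that change from one observation to the next, and the true index may change as
well.

\begin{cor}\label{cor:ergodic}
Let $(F_t,G_t,Y_t)_{t\geq1}$ be stationary and ergodic, where $F_t$ and $G_t$
are random elements of $\cF_*$ and $Y_t$ has conditional distribution $G_t$
given $(F_t,G_t)$. If $\E\gamma(G_1)<\infty$, then almost surely
\begin{align*}
\lim_{n\to\infty}\frac1n\sum_{t=1}^n\big(S(F_t,Y_t)-S(G_t,Y_t)\big)
=\E D(F_1,G_1)\ \geq\ \E|\gamma(F_1)-\gamma(G_1)| .
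\end{align*}
\end{cor}

\begin{proof}
The score is jointly measurable and non-negative, and
$\E S(G_1,Y_1)=\E H(G_1)$ is finite. Apply the ergodic theorem, which remains
valid for non-negative variables with infinite mean, to the two averages
separately.
\end{proof}

\section{Examples of functionals detected by moments}\label{sec:examples}

Theorem~\ref{th:positive} covers the concrete examples of
\citet[Section~4]{BS2019}. Below, $p$ ranges over the positive rationals.

\paragraph{Tail index and Weibull tail coefficient}
If $\overline F(y)=y^{\rho+o(1)}$, then $y_+^p$ is integrable for $p<-\rho$ and
not integrable for $p>-\rho$. These functions therefore detect the index of
regular variation and the $\mathcal M$-index of \citet{CK2016}. In the same
way, the functions $\exp(y_+^p)$ detect the coefficient $\beta>0$ in
$\overline F(y)=\exp(-y^{1/\beta+o(1)})$.

\paragraph{Upper endpoint and negative extreme value index}
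A finite upper endpoint is detected by the functions $\infty\cdot\one{y>r}$
with rational $r$. If $Y$ has a known endpoint $x^*$ and extreme value index
$\gamma<0$, then $1/(x^*-Y)$ has index $-\gamma$. Hence $-\gamma$ is detected
by the functions $(x^*-y)^{-p}\one{y<x^*}$.

\paragraph{Coefficient of tail dependence}
Suppose that both margins of $(Y_1,Y_2)$ are regularly varying with a given
index $-\alpha$. The coefficient $\eta$ of \citet{LT1996} is defined by the
requirement that $\min(Y_1,Y_2)$ has extreme value index $\eta/\alpha$. It is
detected by the functions $\min(y_1,y_2)_+^p$.

\paragraph{Tail-ordering functionals}
Following \citet{BS2019}, write $F<_tG$ if $x^F<x^G$, or if the endpoints agree
and $\overline F/\overline G\to0$ at the common endpoint. The tail-ordering
functionals of their Proposition~4.1 have the property that $T(F)<T(G)$ implies
$F<_tG$.

\begin{prop}
Let $T:\cF\to\real$ be such that $T(F)<T(G)$ implies $F<_tG$. If $T(\cF)$ is an
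interval, then $T$ is detected by moments.
\end{prop}

\begin{proof}
It suffices to find, for all rationals $r<r'$ in $T(\cF)$, a function $h$ with
$\bar h(F)<\infty$ if $T(F)\leq r$ and $\bar h(F)=\infty$ if $T(F)\geq r'$.
Choose $F_1,F_2\in\cF$ with $r<T(F_1)<T(F_2)<r'$, so that $F_1<_tF_2$. If
$x^{F_1}<x^{F_2}$, take $h(y):=\infty\cdot\one{y>x^{F_1}}$. Otherwise choose
$t_k$ increasing to the common endpoint with
$\overline F_1(t_k)\leq2^{-k}\overline F_2(t_k)$, and put
$h(y):=\sum_k\one{y>t_k}/\overline F_2(t_k)$. Then
$\bar h(F)=\sum_k\overline F(t_k)/\overline F_2(t_k)$. If $T(F)\leq r$, then
$F<_tF_1$ and the terms are eventually at most $2^{-k}$. If $T(F)\geq r'$, then
$F_2<_tF$ and the terms are bounded away from zero.
\end{proof}

\section{The limits of separation}\label{sec:limits}

We now ask what else could be separated. Let $\sO$ be unbounded. Our notion of
a tail property is deliberately broad.

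\begin{definition}
A functional $T$ is a \textit{tail property} if $T(F)=T(G)$ whenever $F$ and
$G$ coincide outside a bounded set.
\end{definition}

\begin{definition}
The convex class $\cF$ is \textit{stable} if the following hold.
\begin{enumerate}[label=(\roman*)]
\item For all $G,K\in\cF$ and all bounded Borel sets $B$ we have
$\mathbf 1_BK\lesssim\mathbf 1_BG$.
\item If $G\in\cF$ and $k$ is a Borel function with
$0<\inf k\leq\sup k<\infty$ and $\bar k(G)=1$ that has a limit as
$|y|\to\infty$, then $kG\in\cF$.
\end{enumerate}
\end{definition}

For $G,K\in\cF$ let $\cF[G+K]$ denote the set of members of $\cF$ that coincide
with the measure $G+K$ outside a bounded set. Every tail property is constant
on this set.

\paragraph{Grafting a tail onto a forecast}
A mixture adds only a small multiple of the tail of $K$ to $G$. The following
result adds the whole tail and still controls the divergence.

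\begin{prop}\label{prop:graft}
Let $S$ be a proper scoring rule on a stable class $\cF$, and let $G,K,W\in\cF$
with $K\lesssim W$ and $D(W,G)<\infty$. Then
\begin{align*}
\inf\{D(F,G)\mid F\in\cF[G+K]\}\leq2D(W,G).
\end{align*}
\end{prop}

The difficulty is to bound the entropy from below, as no continuity has been
assumed. We do this by adapting the proof of the inequality of
\citet{Simons1972} given by \citet{Oja1998}. The underlying principle, that
attainment of a dual representation forces continuity, is known for risk
measures from \citet{JST2006}.

\begin{proof}
\textit{Step 1: Perturbations.}
Fix $\delta>0$ and a bounded Borel set $B$ with $G(B)>0$. Put
$G_0:=\mathbf 1_BG/G(B)$ and consider the signed measures
\begin{align*}
\xi_n:=\one{|y|>n}\,K-K(|y|>n)\,G_0 ,
\end{align*}
which have total mass zero. The function $S(W,\cdot)$ is integrable with
respect to $G$ and $K$. We may therefore choose $N$ such that
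$B\subseteq\{|y|\leq N\}$, $K(|y|>N)\leq G(B)/4$, and
$|\int S(W,y)\dd\xi_n(y)|\leq\delta$ for all $n\geq N$.

Let $\Xi_m$ be the set of countable convex combinations of the $\xi_n$ with
$n\geq m$. Every $\xi\in\Xi_N$ has the form $\kappa K-\bar\kappa(K)G_0$, where
$0\leq\kappa\leq1$ and $\kappa(y)\to1$ as $|y|\to\infty$. For $a\in\{1,2\}$, the
measure $G+a\xi$ has mass one and dominates $G/2$. Its density with respect to
$G+aK$ is at most one and tends to one at infinity, and by (i) it is bounded
away from zero on bounded sets. By convexity and (ii), we obtain
\begin{align*}
G+a\xi\in\cF \qquad\text{and}\qquad G+K\lesssim G+a\xi .
\end{align*}
Propriety gives the upper bound
\begin{align}\label{eq:upper}
H(G+a\xi)\leq\bar S(W,G+a\xi)\leq H(G)+D(W,G)+2\delta .
\end{align}

\textit{Step 2: A lower bound for some countable combination.}
The sets $\cC_j:=\{G+2\xi\mid\xi\in\Xi_{N+j}\}$, $j\geq0$, are decreasing and
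closed under countable convex combinations. Put $V_0:=0$. Recursively for
$j\geq0$, choose $Q_{j+1}\in\cC_j$ with
\begin{align}\label{eq:greedy}
H(V_j+2^{-j}Q_{j+1})\geq\sup_{Q\in\cC_j}H(V_j+2^{-j}Q)-4^{-j}\delta/2 ,
\end{align}
and put $V_{j+1}:=V_j+2^{-j-1}Q_{j+1}$. All arguments of $H$ here lie in
$\cC_0$, so the supremum is finite by \eqref{eq:upper}. Define
$U_j:=\sum_{i>j}2^{j-i}Q_i\in\cC_j$ and $V:=U_0$. Then
\begin{align*}
V=V_j+2^{-j}U_j \qquad\text{and}\qquad Q_{j+1}-U_j=U_j-U_{j+1}.
\end{align*}
Since $G+K\lesssim V$, the linear map $L(Q):=\int S(V,y)\dd Q(y)$ is finite on
all these measures. Propriety and \eqref{eq:greedy} with $Q=U_j$ yield
\begin{align*}
L(V_j+2^{-j}Q_{j+1})\geq H(V_j+2^{-j}Q_{j+1})
\geq H(V)-4^{-j}\delta/2=L(V_j+2^{-j}U_j)-4^{-j}\delta/2 .
\end{align*}
Hence $L(U_j)-L(U_{j+1})\geq-2^{-j-1}\delta$. Summation gives
$H(V)=L(U_0)\geq L(U_j)-\delta$ for every $j$. As $U_j\in\cC_j$, dominated
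convergence shows that $L(U_j)\to L(G)\geq H(G)$. Therefore
$H(V)\geq H(G)-\delta$.

\textit{Step 3: Passing to a finite combination.}
Let $X$ be the Banach space of bounded Borel functions $k$ that vanish at
infinity and satisfy $\bar k(V)=0$, with the supremum norm. For $\|k\|<1$ we
have $(1+k)V\in\cF$ by (ii). On the open unit ball of $X$, the finite function
$k\mapsto H((1+k)V)$ is the pointwise minimum of the continuous affine
functions
\begin{align*}
k\mapsto\bar S\big((1+k')V,(1+k)V\big),\qquad k'\in X,\ \|k'\|<1 .
\end{align*}
It is thus concave and upper semicontinuous. Such a function on an open ball of
a Banach space is continuous, by Baire's theorem
\citep[Proposition~3.3]{Phelps1993}.

Write $V=G+2\sum_{n\geq N}\lambda_n\xi_n$ and put
$V^{(m)}:=G+2\sum_{n\geq N}\lambda_n\xi_{\min(n,m)}$ for $m\geq N$. Then
\begin{align*}
V^{(m)}-V=2\sum_{n>m}\lambda_n(\xi_m-\xi_n)=k_mV .
\end{align*}
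Each $\xi_m-\xi_n$ has bounded support and mass zero, and $G+K\lesssim V$. So
$k_m\in X$, and $\|k_m\|$ is at most a constant multiple of
$\sum_{n>m}\lambda_n$. Consequently $H(V^{(m)})\to H(V)$. We have found a
\emph{finite} convex combination $\xi\in\Xi_N$ with
$H(G+2\xi)\geq H(G)-2\delta$.

\textit{Step 4: Conclusion.}
The distribution $F:=G+\xi$ belongs to $\cF[G+K]$ and is the midpoint of $G$
and $G+2\xi$. Using \eqref{eq:upper} and Step~3, we get
\begin{align*}
\bar S(F,G)=2H(F)-\bar S(F,G+2\xi)\leq2H(F)-H(G+2\xi)
\leq H(G)+2D(W,G)+6\delta .
\end{align*}
Since $\delta$ was arbitrary, the claim follows.
\end{proof}

\paragraph{Bounded factors}
The first consequence is that only orders of magnitude can be separated.

\begin{theorem}\label{th:bounded}
Let $T$ be a tail property on a stable class that is separated by a proper
scoring rule. If $G\lesssim K\lesssim G$, then $T(G)=T(K)$.
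\end{theorem}

\begin{proof}
Proposition~\ref{prop:graft} with $W=G$ shows that $\cF[G+K]$ contains
distributions $F$ with arbitrarily small $D(F,G)$. By separation, $T(G)$ is the
value of $T$ on $\cF[G+K]$. By symmetry, so is $T(K)$.
\end{proof}

\begin{example}\label{ex:constants}
Fix $\alpha>0$. Consider the distributions on $[1,\infty)$ with density
$k(y)y^{-1-\alpha}$, where $k$ is bounded away from zero and infinity and
converges at infinity. They form a stable class in which any two members
dominate each other. Hence no proper scoring rule separates the tail constant
$\lim_{y\to\infty}y^\alpha\overline F(y)$, even though $\alpha$ is known.

The same argument applies to the distributions on
$\{y\in[0,\infty)^2\mid|y|\geq1\}$ whose density in polar coordinates
$(r,\omega)$ is $k(y)r^{-1-\alpha}\sigma(\omega)$, with $k$ as above and
$\sigma$ continuous and positive on $[0,\pi/2]$. Thus no proper scoring rule
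separates the spectral measure or the limit
$\chi=\lim_{x\to\infty}\mathbb P(Y_2>x\mid Y_1>x)$. This is in contrast to the
coefficient $\eta$ of Section~\ref{sec:examples}.
\end{example}

\paragraph{Unbounded factors}
To go further we compare a distribution with slightly heavier ones. The idea
resembles the proof by \citet{Debreu1954} that the lexicographic order has no
real-valued utility: along a continuum, only countably many jumps are possible.

\begin{definition}
A \textit{scale} is a family $(G_u)_{u>0}$ in $\cF$ of distributions with
Lebesgue densities such that, for every $v>0$, there is a constant $C$ with
$G_v\leq CG_u$ for all $u\in(v,v+1)$.
\end{definition}

\begin{lemma}\label{lem:scale}
Let $S$ be proper and let $(G_u)$ be a scale. For all but countably many $v$
there are $u_n>v$ with $u_n\to v$ and $D(G_{u_n},G_v)\to0$.
\end{lemma}

\begin{proof}
Let $g_u$ be the density of $G_u$ and put $\phi_u:=S(G_u,\cdot)\,g_u$. As the
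entropy is finite, $\Phi(u):=(g_u,\phi_u)$ lies in the separable space
$L^1(\real^d)\times L^1(\real^d)$. Fix a countable base of this space. Call $v$
exceptional if there is no sequence $u_n>v$ with $u_n\to v$ and
$\Phi(u_n)\to\Phi(v)$. For such $v$ there are a basic open set $U\ni\Phi(v)$
and a rational $q>v$ with $\Phi(u)\notin U$ for all $u\in(v,q)$. Two different
points cannot share the same pair $(U,q)$, so only countably many points are
exceptional.

For any other $v$, take such a sequence in $(v,v+1)$ and pass to a subsequence
along which $g_{u_n}\to g_v$ almost everywhere. The ratios $r_n:=g_v/g_{u_n}$,
with $0/0:=0$, are bounded by $C$ and tend to one almost everywhere on
$\{g_v>0\}$. Hence
\begin{align*}
|D(G_{u_n},G_v)|=\Big|\int\phi_{u_n}r_n-\int\phi_v\Big|
\leq C\|\phi_{u_n}-\phi_v\|_1+\int|\phi_v|\,|r_n-1|\longrightarrow0 .
\qquad\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{th:scales}
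Let $T$ be a tail property on a stable class that is separated by a proper
scoring rule. Let $(G_u)$ and $(K_u)$ be scales with $K_v\lesssim G_u$ and
$G_v\lesssim K_u$ whenever $v<u$. Then $T(G_v)=T(K_v)$ for all but countably
many $v$.
\end{theorem}

\begin{proof}
Let $v$ satisfy the conclusion of Lemma~\ref{lem:scale} for both scales.
Proposition~\ref{prop:graft} with $G=G_v$, $K=K_v$ and $W=G_{u_n}$ shows that
the infimum of $D(F,G_v)$ over $F\in\cF[G_v+K_v]$ is zero. So $T(G_v)$ is the
value of $T$ on this set, and by symmetry so is $T(K_v)$.
\end{proof}

\paragraph{Regularly varying tails}
Let $\cR$ be the class of distributions $F_{\gamma,\ell}$ on $[1,\infty)$ with
density proportional to $y^{-1-1/\gamma}\ell(y)$. Here $\gamma>0$, and $\ell$
is slowly varying and bounded away from zero and infinity on bounded sets.
Standard properties of regular variation \citep[Section~1.5]{BGT1987} show that
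$\cR$ is convex and stable, that $\gamma(F_{\gamma,\ell})=\gamma$, and that
\begin{align}\label{eq:dom}
K\lesssim G\qquad\text{whenever } G,K\in\cR \text{ and } \gamma(K)<\gamma(G).
\end{align}

If $Y$ has distribution $F$, let $F^{(p)}$ be the distribution of $Y^p$. We call
$T$ \textit{compatible with powers} if $T(F)=T(G)$ implies
$T(F^{(p)})=T(G^{(p)})$ for all $p>0$. This holds, for instance, for the
extreme value index and for the tail equivalence class of a distribution.

\begin{theorem}\label{th:main}
Let $T$ be a tail property on $\cR$.
\begin{enumerate}[label=(\alph*)]
\item If a proper scoring rule separates $T$, then for every $\ell$ we have
$T(F_{\gamma,\ell})=T(F_{\gamma,1})$ for all but countably many $\gamma$.
\item If $T$ is compatible with powers, then it is separated by some proper
scoring rule if and only if $T=f\circ\gamma$ for a function $f$ on $(0,\infty)$
with closed level sets. In this case the rule \eqref{eq:score} separates $T$.
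\end{enumerate}
\end{theorem}

\begin{proof}
Both $y^{-1-1/u}\ell(y)$ and its integral increase with $u$, so
$(F_{u,\ell})_{u>0}$ is a scale. Part (a) follows from
Theorem~\ref{th:scales} and \eqref{eq:dom}.

For part (b), suppose first that $T=f\circ\gamma$ with closed level sets. By
Theorem~\ref{th:explicit}, if $T(F)=t\neq T(G)$, then $D(F,G)$ is at least the
distance from $\gamma(G)$ to $f^{-1}(t)$, which is positive.

Conversely, let a proper scoring rule separate $T$. Take $G\in\cR$ with density
$g$. On the logarithmic scale, $G$ has density $e(z):=e^zg(e^z)$, $z\geq0$.
The function $yg(y)$ is regularly varying with negative index, so Potter's
bounds \citep[Theorem~1.5.6]{BGT1987} give a constant $C$ with
$e(z')\leq Ce(z)$ for all $z'\geq z\geq0$. The corresponding density of
$G^{(p)}$ is $e(z/p)/p$. Hence $G^{(p)}\leq C(q/p)\,G^{(q)}$ for $p<q$, and
$(G^{(p)})_{p>0}$ is a scale in $\cR$ with $\gamma(G^{(p)})=p\gamma(G)$.

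If $\gamma(K)=\gamma(G)$, then Theorem~\ref{th:scales} and \eqref{eq:dom} yield
$T(G^{(p)})=T(K^{(p)})$ for some $p$. Compatibility, applied with the exponent
$1/p$, gives $T(G)=T(K)$. Thus $T=f\circ\gamma$ for some $f$.

By compatibility, the level sets of $f$ are the cosets of the multiplicative
subgroup $\Lambda:=\{p\mid f(p)=f(1)\}$ of $(0,\infty)$. Suppose that $\Lambda$
is not closed. Then it is a dense proper subgroup. Apply Lemma~\ref{lem:scale}
to $G_u:=F_{u,1}$ to obtain $v$ and $(u_n)$, and fix a value $t\neq f(v)$ of
$f$. For every $n$ there is $u\in(v,u_n)$ with $f(u)=t$. The mixtures
$(1-\lambda)G_v+\lambda G_u$ have index $u$, and $G_u\lesssim G_{u_n}$.
Lemma~\ref{lem:mix} with $W=G_{u_n}$ and $\lambda\downarrow0$ gives
\begin{align*}
\inf\{D(F,G_v)\mid T(F)=t\}\leq D(G_{u_n},G_v)\longrightarrow0 ,
\end{align*}
which contradicts separation.
\end{proof}

In particular, no proper scoring rule on $\cR$, integrable or not, separates
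the tail equivalence classes. The assumption of a density can be removed for
properties of the asymptotic behaviour of the survival function.

\begin{cor}
Part (b) of Theorem~\ref{th:main} holds on the class of all distributions on
$[1,\infty)$ with positive extreme value index, provided that $T(F)=T(G)$
whenever $\overline F/\overline G\to1$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem~\ref{th:explicit} as before. For necessity,
apply Theorem~\ref{th:main} on the subclass $\cR$. Given $F$ in the larger
class, choose $G\in\cR$ with density $\overline F(y)/(\gamma(F)y)$ for large
$y$. Karamata's theorem gives $\overline F/\overline G\to1$, so
$T(F)=T(G)=f(\gamma(F))$.
\end{proof}

\begin{example}
The exceptional set in Theorem~\ref{th:main}(a) can be any countable set
$\{\gamma_1,\gamma_2,\ldots\}$. Indeed, the tail property
$T(F):=\sum_j2^{-j}\one{m_{1/\gamma_j}(F)=\infty}$ is detected by the moments
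$y^{1/\gamma_j}$, so it is separated by Theorem~\ref{th:positive}. For
$\ell(y):=(1+\log y)^{-2}$ we have $T(F_{\gamma,\ell})\neq T(F_{\gamma,1})$
precisely when $\gamma$ is one of the $\gamma_j$.
\end{example}

\paragraph{Finite endpoints}
When the upper endpoint is finite and unknown, it takes over the role of the
scale parameter, and the extreme value index becomes the finer information.

\begin{cor}
For $u>0$, let $G_u$ be the uniform distribution on $[0,u]$ and let $K_u$ have
density $2(u-y)/u^2$ on $[0,u]$. No proper scoring rule on a convex class
containing all these distributions separates the extreme value index.
\end{cor}

\begin{proof}
The family $(G_u)$ is a scale. Take $v$ and $(u_n)$ from
Lemma~\ref{lem:scale}. The index of $G_v$ is $-1$, whereas
$(1-\lambda)G_v+\lambda K_{u_n}$ has index $-1/2$ for all $\lambda\in(0,1)$.
Since $K_{u_n}\leq2G_{u_n}$, Lemma~\ref{lem:mix} with $W=G_{u_n}$ shows that
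the divergence of these mixtures from $G_v$ can be made arbitrarily small.
\end{proof}

\section{Point forecasts and realized scores}\label{sec:point}

We turn to forecasters who report only a number $x$ for the extreme value
index. By \citet[Corollary~3.4]{BS2019}, no integrable scoring function
$S(x,y)$ is strictly consistent for $\gamma$ on $\cR$. Admitting infinite
expected scores does not change this.

Indeed, suppose that $\bar S(\gamma(F),F)$ is finite and smaller than
$\bar S(x,F)\in(-\infty,\infty]$ for all $F\in\cR$ and $x\neq\gamma(F)$. Let
$g_1$ and $g_2$ be the densities of $F_{1,1}$ and $F_{2,1}$, and put
$\Delta:=S(1,\cdot)-S(2,\cdot)$. Then $\int\Delta g_2>0$. On the other hand,
$\min(g_2,ng_1)$ is proportional to a density with index one, so
$\int\Delta\min(g_2,ng_1)<0$ for all $n$. This contradicts monotone
convergence, applied to the positive and negative parts of $\Delta$.

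Expected scores matter, however, because they govern average realized scores.
Averages can have a definite sign in the long run even if the expectation is
undefined, see \citet{Erickson1973}. This suggests the following definition.

\begin{definition}
A real-valued scoring function $S$ is \textit{pathwise strictly consistent} for
$T$ on $\cF$ if, for independent observations $Y_1,Y_2,\ldots$ from any
$F\in\cF$ and every $x\neq T(F)$,
\begin{align*}
\liminf_{n\to\infty}\frac1n\sum_{i=1}^n\big(S(x,Y_i)-S(T(F),Y_i)\big)>0
\qquad\text{almost surely.}
\end{align*}
\end{definition}

For integrable scoring functions this is ordinary strict consistency, by the
strong law of large numbers.

Let $\cP$ be the class of distributions on $\real$ that have, beyond some
point, a density of the form $y^{-1-1/\gamma+o(1)}$ with $\gamma=\gamma(F)>0$.
It contains $\cR$. For $j\geq2$ put $N_j:=(j!)^2$ and
$\Theta_j:=\{i/j\mid1\leq i\leq j^2\}$, and for $\tau\in\Theta_j$ define
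\begin{align*}
I_{j,\tau}:=\big\{y>0 \ \big|\ N_j\tau\leq\log y<N_j\tau+(\tau/j)^{N_j}\big\}.
\end{align*}
These intervals are pairwise disjoint, because on the logarithmic scale they
have length at most one and their left endpoints are at least two apart. Put
\begin{align*}
\theta(y):=\tau \quad\text{and}\quad w(y):=j^{2N_j}
\qquad\text{for } y\in I_{j,\tau},
\end{align*}
and $\theta(y):=w(y):=1$ elsewhere. The lengths are chosen so that an
observation falling into $E_j:=\bigcup_{\tau\in\Theta_j}I_{j,\tau}$ is very
likely to fall into an interval with $\tau$ close to $\gamma$.

\begin{theorem}\label{th:point}
The scoring function
\begin{align*}
S(x,y):=w(y)\,(x-\theta(y))^2
\end{align*}
is pathwise strictly consistent for $\gamma$ on $\cP$. More precisely, for
independent observations from any $F\in\cP$, the following hold almost surely.
\begin{enumerate}[label=(\alph*)]
\item The minimizer $\hat\gamma_n:=\sum_{i\leq n}w(Y_i)\theta(Y_i)\big/
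\sum_{i\leq n}w(Y_i)$ of the average score converges to $\gamma(F)$.
\item For all $x,x'$ with $|x-\gamma(F)|>|x'-\gamma(F)|$ we have
$n^{-1}\sum_{i\leq n}\big(S(x,Y_i)-S(x',Y_i)\big)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\gamma:=\gamma(F)$, $\alpha:=1/\gamma$ and
$\psi_b(\tau):=b\tau-\log\tau$. On the logarithmic scale, $F$ has density
$\exp(-(\alpha+o(1))z)$ as $z\to\infty$. For $\tau\in\Theta_j$ we have
$N_j\tau\geq N_j/j\to\infty$. Hence, for every $\eps\in(0,\alpha)$, all large
$j$ and all $\tau\in\Theta_j$,
\begin{align}\label{eq:cells}
j^{-N_j}e^{-N_j\psi_{\alpha+\eps}(\tau)}\leq F(I_{j,\tau})
\leq j^{-N_j}e^{-N_j\psi_{\alpha-\eps}(\tau)} .
\end{align}
Taking $\tau=1$ shows that $j^{2N_j}F(E_j)\geq1$ for large $j$. So
$\bar w(F)=\infty$, and $A_n:=\sum_{i\leq n}w(Y_i)$ satisfies $A_n/n\to\infty$
almost surely.

Fix $\delta\in(0,\gamma)$ and call an observation $y$ \emph{bad} if
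$|\theta(y)-\gamma|>\delta$. The function $\psi_b$ is strictly convex with
minimum at $1/b$. We can thus choose $\eps,c>0$ such that
$|1/(\alpha-\eps)-\gamma|<\delta$ and
$\psi_{\alpha-\eps}(\gamma\pm\delta)\geq\psi_{\alpha+\eps}(\gamma)+2c$. By
convexity,
\begin{align*}
\psi_{\alpha-\eps}(\tau)\geq\psi_{\alpha+\eps}(\gamma)+2c
\qquad\text{whenever } |\tau-\gamma|\geq\delta .
\end{align*}
For large $j$, the grid $\Theta_j$ contains a point at which
$\psi_{\alpha+\eps}$ is at most $\psi_{\alpha+\eps}(\gamma)+c$. Therefore
\eqref{eq:cells} gives
\begin{align*}
p_j:=\mathbb P(Y_1\text{ is bad}\mid Y_1\in E_j)\leq j^2e^{-cN_j}
\qquad\text{for large } j .
\end{align*}

The successive observations that fall into $E_j$ are independent, and each is
bad with probability $p_j$. By the maximal ergodic inequality, the probability
that for some $m$ more than $m/j^2$ of the first $m$ of them are bad is at most
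$j^2p_j$. These bounds are summable. By the Borel--Cantelli lemma there is
almost surely a $J_0$ such that, for all $j\geq J_0$ and \emph{all} $n$, at most
a fraction $j^{-2}$ of those $Y_1,\ldots,Y_n$ that lie in $E_j$ are bad.

On $E_j$ the weight $w$ is constant and $|\theta-\gamma|\leq(1+\gamma)j$. For
$J\geq J_0$, the function $w\,|\theta-\gamma|$ is bounded by some constant
$C_J$ outside $\bigcup_{j\geq J}E_j$. It follows that
\begin{align*}
\sum_{i\leq n}w(Y_i)\,|\theta(Y_i)-\gamma|
\leq C_J\,n+\delta A_n+\frac{1+\gamma}{J}\,A_n .
\end{align*}
Divide by $A_n$, let $n\to\infty$ and then $J\to\infty$. This gives
$\limsup_n|\hat\gamma_n-\gamma|\leq\delta$ almost surely, and (a) follows. Part
(b) is a consequence of (a) and the identity
\begin{align*}
\frac1n\sum_{i\leq n}\big(S(x,Y_i)-S(x',Y_i)\big)
=\frac{A_n}{n}\big[(x-\hat\gamma_n)^2-(x'-\hat\gamma_n)^2\big].
\qquad\qedhere
\end{align*}
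\end{proof}

If the score may be randomized, no density is needed. With each observation
draw an independent label $U$ that equals $(j,\tau)$ with probability
$2^{-j}j^{-2}(\tau/j)^{N_j}$ and takes a dummy value otherwise. Replace
$I_{j,\tau}$ by the event $\{U=(j,\tau),\ Y>e^{N_j\tau}\}$. Whenever
$\overline F(y)=y^{-1/\gamma+o(1)}$, the bounds \eqref{eq:cells} hold with the
additional factor $2^{-j}j^{-2}$. This factor cancels in $p_j$ and does not
affect the divergence of $\bar w(F)$. So the theorem then holds for every
distribution with positive extreme value index.

\section{Discussion}\label{sec:discuss}

The theorems of \citet{BS2019} describe integrable scores, and integrability
turns out to be decisive. With the standard definition of a proper scoring
rule, the extreme value index and many related exponents can be separated
(Theorems~\ref{th:positive} and~\ref{th:explicit}). A genuine obstruction
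remains, but it lies one level deeper. Bounded factors in the tail are never
separated on a stable class (Theorem~\ref{th:bounded}), and for regularly
varying tails the extreme value index is essentially the only tail property
that can be separated (Theorem~\ref{th:main}). For point forecasts, failure of
elicitability does not rule out consistent comparison or M-estimation with a
fixed scoring function (Theorem~\ref{th:point}).

The positive results concern expected scores and long-run averages. They give
no guarantee at a fixed sample size that is uniform over distributions, and no
method could. As \citet{Olafsdottir2024} stress, $n$ observations cannot
distinguish $G$ from $(1-\lambda)G+\lambda K$ when $n\lambda$ is small. Under
\eqref{eq:score}, the fee favours the lighter tail until sufficiently large
observations occur. The scoring function of Theorem~\ref{th:point} uses
extremely rare events and establishes existence only. We do not propose it as a
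competitor to threshold methods such as that of \citet{BO2026}.

Several questions remain. The negative results use stable classes, so more may
be possible in narrow models with known second-order behaviour. We also do not
know which tail properties beyond the index admit pathwise strictly consistent
scoring functions, or whether randomization can be avoided for distributions
without a density. For applications, the natural next step is to find
separating rules that detect an understated index as quickly as possible.

\end{document}
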